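\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SU}{{\rm SU}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title[Subgroup Growth of Surface Groups]{Differential Transcendence of the Subgroup Growth of Surface Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{surface group, subgroup growth, symmetric group, character degrees,
differential transcendence, Witten zeta function}

\begin{abstract}
The series which counts the finite index subgroups of a closed hyperbolic
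surface group is shown to satisfy no algebraic differential equation.
The proof rests on the analytic continuation of a sum over all irreducible
characters of the symmetric groups.
\end{abstract}


\maketitle

%------------------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------------------

The {\it subgroup growth series} of a finitely generated group $G$ is
$$
\Sigma_G(x):=\sum_{n\ge 1}s_n(G)x^n,
$$
where $s_n(G)$ is the number of subgroups of index $n$.
A formal power series $y$ is {\it differentially algebraic} over a ring $R$
of power series if $P(y,y',\dots,y^{(m)})=0$ for some nonzero polynomial $P$
with coefficients in $R$, and {\it differentially transcendental} over $R$
otherwise. When no ring is mentioned, $R=\CC[x]$.

The subgroups of a free group were counted by M.~Hall~\cite{Hall}. His
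recursion yields a differential equation; in rank two it is the Riccati equation
$$
\Sigma=x+2x\Sigma+x\Sigma^2+x^2\Sigma'.
$$
Free products of finite groups behave in the same way, and the resulting
equations are a basic tool in their study; see~\cite{Sto, CK, BCK}.
For closed surface groups, exact formulas were given by Mednykh~\cite{Med} and
by Mednykh and Pozdnyakova~\cite{MP}. Asymptotics were obtained by M\"uller and
Puchta~\cite{MuP} and by Liebeck and Shalev~\cite{LiS}; see
also~\cite[Ch.~14]{LS}. The exact formulas involve sums over all partitions, and
these results do not decide whether Hall's equation has an analogue for surfaces.
This paper settles the question. It belongs to the classification program
surveyed in~\cite[\S 2]{Pak}, although we have not seen it stated as a formal
conjecture.

%------------------------------------------------------------------------------
\subsection{Surface Groups.}
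%------------------------------------------------------------------------------

\begin{theorem}\label{t.dichotomy}
Let $G$ be the fundamental group of a compact connected surface, orientable or
not. Then $\Sigma_G$ is differentially algebraic if and only if the surface has
nonempty boundary or nonnegative Euler characteristic.
\end{theorem}

In the remaining cases much more is true. For each $k\ge 1$ let $G_k$ be the
fundamental group of a closed connected surface of Euler characteristic $-k$.
Write $\Sigma_k:=\Sigma_{G_k}$ and
$$
C_k(x):=\sum_{n\ge 1}c_n(G_k)x^n,
$$
where $c_n(G_k)$ is the number of conjugacy classes of subgroups of index $n$.
Equivalently, $c_n(G_k)$ counts the connected $n$-sheeted coverings of the
surface up to isomorphism.

\begin{theorem}\label{t.independence}
Each of the following two families is algebraically independent over the field
of convergent Laurent series:
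\begin{itemize}
\item[(1)] the series $\Sigma_1,\Sigma_2,\Sigma_3,\dots$ together with all their derivatives;
\item[(2)] the series $C_1,C_2,C_3,\dots$ together with all their derivatives.
\end{itemize}
\end{theorem}

\begin{corollary}
For $k\ge 1$, neither $s_n(G_k)$ nor $c_n(G_k)$ satisfies a nontrivial linear
recurrence with polynomial coefficients.
\end{corollary}

%------------------------------------------------------------------------------
\subsection{A Sum over All Characters.}
%------------------------------------------------------------------------------

Differential transcendence of a combinatorial series is often deduced from a
functional equation~\cite{Kl, BDR}. We know of no such equation here, and work
directly with characters.

Let $f^\lambda$ be the degree of the irreducible character of the symmetric
group indexed by the partition $\lambda$. Fix an integer $k\ge 1$ and define
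$$
B(t):=\sum_\lambda \frac{t^{|\lambda|}}{(f^\lambda)^k}\qquad(|t|<1),
$$
where $\lambda$ runs over all partitions, including the empty one.
The coefficients of $B$ tend to $2$ and have an asymptotic expansion in
$1/n$~\cite{MuP, LiS}. This reflects the singularity at $t=1$. The information
we need is exponentially smaller than every term of that expansion.

Let $\Omega$ be the complex plane with the rays
$$
\{u\omega\,|\,u\ge p^k\}\qquad
(p\ge 1,\ \omega \text{ a primitive $p$-th root of unity})
$$
removed. Throughout, $p$ is an integer, not necessarily a prime.
For $p\ge 2$ define
$$
Z_p(z):=\sum_\nu\frac{z^{|\nu|}}{(\dim V_\nu)^k}\qquad(|z|<1),
$$
where $\nu$ runs over the partitions with fewer than $p$ parts and $V_\nu$ is
the irreducible $\SU(p)$-module of highest weight $\nu$. Finally, let
$$
\gamma_p:=\frac{(2\pi)^{(p-1)/2}}{p^{p^2/2}\,1!\,2!\cdots(p-1)!}.
$$

\begin{theorem}\label{t.singular}
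For every $k\ge 1$ the following hold.
\begin{itemize}
\item[(1)]
$B$ extends to a holomorphic function on $\Omega$.
\item[(2)]
Let $\omega$ be a primitive $p$-th root of unity, $p\ge 2$, and let
$A:=k(p^2-1)/2$. Then $Z_p(\omega):=\lim_{r\to 1^-}Z_p(r\omega)$ exists, and
$$
\lim_{r\to 1^-}(1-r)^{A+1}B(rp^k\omega)
=\frac{2\,\Gamma(A+1)}{p}\,\gamma_p^k\,Z_p(\omega).
$$
\item[(3)]
$Z_p(\omega)\to 1$ as $p\to\infty$, uniformly in $\omega$.
\end{itemize}
\end{theorem}

Thus $B$ has singularities in infinitely many directions, and their leading
coefficients are given by twisted Witten zeta values of the groups $\SU(p)$.
Theorem~\ref{t.singular} is the heart of the paper; it is proved in
Sections~\ref{s.degrees} and~\ref{s.singular}.
Theorems~\ref{t.dichotomy} and~\ref{t.independence} are deduced in
Section~\ref{s.ode}, by means of the Borel transform.

%------------------------------------------------------------------------------
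\section{Character Degrees}\label{s.degrees}
%------------------------------------------------------------------------------

%------------------------------------------------------------------------------
\subsection{A Lower Bound.}
%------------------------------------------------------------------------------

Partitions are identified with their Young diagrams. Recall that $f^\lambda$ is
the number of standard Young tableaux of shape $\lambda$.

\begin{lemma}\label{l.skew}
Let $\mu\subset\kappa$ be partitions and let $d:=|\kappa|-|\mu|\ge 1$.
If the total number of rows and columns which meet $\kappa/\mu$ is at most $h$,
then
$$
f^\kappa\ge f^\mu\left(\frac{d}{eh}\right)^d.
$$
\end{lemma}

\begin{proof}
We may assume that $h$ is an integer. Order the cells of $\kappa/\mu$
coordinatewise. Each step along a chain enters a new row or a new column, so a
chain has at most $h$ cells. Sorting the cells by height divides them into $h$
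antichains, of sizes $d_1,\dots,d_h\ge 0$. A standard tableau of shape $\mu$ may
be extended to $\kappa$ by filling these antichains one after the other, each in
an arbitrary order. Hence
$$
f^\kappa/f^\mu\ge d_1!\cdots d_h!\ge d!/h^d\ge (d/eh)^d. \qedhere
$$
\end{proof}

%------------------------------------------------------------------------------
\subsection{Reduced Partitions.}
%------------------------------------------------------------------------------

Let $D=D(\lambda)$ be the side of the Durfee square of $\lambda$. For
$1\le j\le D$ let $m_j$ be the number of columns of length $j$ to the right of
this square, and let $m'_j$ be the number of rows of length $j$ below it. These
{\it multiplicities} are arbitrary nonnegative integers, and together with $D$
they determine $\lambda$. The Frobenius coordinates of $\lambda$ are
$$
a_i=D-i+m_i+\dots+m_D,\qquad b_i=D-i+m'_i+\dots+m'_D\qquad(1\le i\le D),
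$$
and
$$
|\lambda|=D^2+\sum_j j(m_j+m'_j)=D+\sum_i(a_i+b_i).
$$
We use the classical formula
\begin{equation}\label{e.frobenius}
f^\lambda=\frac{|\lambda|!}{\prod_i a_i!\,b_i!}\cdot
\frac{\prod_{i<l}(a_i-a_l)(b_i-b_l)}{\prod_{i,l}(a_i+b_l+1)},
\end{equation}
which follows from Giambelli's identity~\cite[Ch.~I \S 3 Ex.~9]{Md} and Cauchy's
determinant.

\begin{defn}
Let $E$ be a finite set of positive integers. A partition $\kappa$ is
{\em $E$-reduced} if $m_j=m'_j=0$ for all $j\in E$ with $j\le D(\kappa)$.
Its {\em class} $[\kappa]_E$ consists of all partitions obtained by giving these
multiplicities arbitrary values, keeping $D$ and the other multiplicities fixed.
Let
$$
R^E_\kappa(t):=\sum_{\lambda\in[\kappa]_E}
\left(\frac{f^\kappa}{f^\lambda}\right)^k t^{|\lambda|-|\kappa|}\qquad(|t|<1).
$$
\end{defn}

Every partition lies in exactly one class. Therefore, for every $E$,
\begin{equation}\label{e.expansion}
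B(t)=\sum_{\kappa\ E\text{-reduced}}
\frac{t^{|\kappa|}}{(f^\kappa)^k}\,R^E_\kappa(t)\qquad(|t|<1).
\end{equation}

Write $[J]:=\{1,\dots,J\}$, and denote by $\rho'$ the conjugate of a partition
$\rho$.

\begin{observation}\label{o.reduced}
Let $\rho$ be $[J]$-reduced.
\begin{itemize}
\item[(1)] If $D(\rho)\le J$ then $\rho$ is a square.
\item[(2)] If $D(\rho)>J$ then the first $J$ rows of $\rho$ have equal lengths,
and so do the first $J$ columns. Hence $\rho_1+\rho'_1\le 2|\rho|/J$.
\end{itemize}
\end{observation}

%------------------------------------------------------------------------------
\subsection{An Integral Representation.}
%------------------------------------------------------------------------------

Define
$$
\Omega_E:=\{t\in\CC\,|\,t^j\notin[j^{jk},\infty)\ (\forall j\in E)\}.
$$
Then $\Omega=\bigcap_E\Omega_E$. Each of these sets, including $\Omega$, is open,
star-shaped with respect to $0$, and contains the open unit disc.

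\begin{lemma}\label{l.key}
Every $R^E_\kappa$ extends holomorphically to $\Omega_E$. For every compact set
$K\subset\Omega_E$ there is a constant $C=C(k,E,K)$ such that
$$
|R^E_\kappa(t)|\le C\cdot 2^{D(\kappa)^2}
$$
for all $t\in K$ and all $E$-reduced $\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa$ have size $n$, Durfee side $D$ and Frobenius coordinates $a_i,b_i$.
Let $E':=E\cap[D]$. If $E'$ is empty then $R^E_\kappa=1$, so assume that it is
not, and let $J:=\max E$. The class of $\kappa$ is parametrized by the vector
$\mathbf m=(m_j,m'_j)_{j\in E'}$, which has $s\le 2J$ coordinates. The
corresponding partition $\lambda$ has Frobenius coordinates $a_i+\alpha_i$,
$b_i+\beta_i$ and size $n+M$, where
$$
\alpha_i:=\sum_{j\in E',\,j\ge i}m_j,\qquad
\beta_i:=\sum_{j\in E',\,j\ge i}m'_j,\qquad
M:=\sum_{j\in E'}j(m_j+m'_j).
$$
Write $(c)_i:=c(c+1)\cdots(c+i-1)$. By~(\ref{e.frobenius}),
\begin{equation}\label{e.ratio}
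f^\kappa/f^\lambda=X(\mathbf m)\,Y(\mathbf m)\,P(\mathbf m),
\end{equation}
where
\begin{eqnarray*}
X(\mathbf m)&:=&\frac{\prod_i(a_i+1)_{\alpha_i}(b_i+1)_{\beta_i}}{(n+D)_M},\\
Y(\mathbf m)&:=&\prod_{i<l}\frac{a_i-a_l}{a_i-a_l+\alpha_i-\alpha_l}\cdot
\frac{b_i-b_l}{b_i-b_l+\beta_i-\beta_l},\\
P(\mathbf m)&:=&\prod_{i=1}^{D-1}\left(1+\frac{M}{n+i}\right)\cdot
\prod_{i,l}\left(1+\frac{\alpha_i+\beta_l}{a_i+b_l+1}\right).
\end{eqnarray*}
Here the first product in $P$ equals $(n+D)_M/(n+1)_M$.

\medskip

\noindent{\bf Step 1: $XY$ is a moment sequence.}
Let $(x_1,\dots,x_D,x'_1,\dots,x'_D)$ be a random point of the standard simplex,
having the Dirichlet distribution with parameters $a_i+1$ and $b_i+1$. These
parameters add up to $n+D$, and $M=\sum_i(\alpha_i+\beta_i)$. Thus
$$
X(\mathbf m)=\EE\prod_i x_i^{\alpha_i}(x'_i)^{\beta_i}.
$$
If $v$ has density $cv^{c-1}$ on $[0,1]$ then $\EE\,v^a=c/(c+a)$ for $a\ge 0$.
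For $i<l$ let $v_{il}$ and $v'_{il}$ be such variables, with $c=a_i-a_l$ and
$c=b_i-b_l$ respectively, independent of each other and of the random point. Put
$$
U_j:=x_1\cdots x_j\prod_{i\le j<l}v_{il},\qquad
U'_j:=x'_1\cdots x'_j\prod_{i\le j<l}v'_{il}.
$$
Then
$$
X(\mathbf m)Y(\mathbf m)=\EE\prod_{j\in E'}U_j^{m_j}(U'_j)^{m'_j}.
$$
By the inequality of arithmetic and geometric means, $U_j,U'_j\in[0,j^{-j}]$.
Multiplying $k$ independent copies of this random vector coordinatewise, we
obtain random variables $W_j,W'_j\in[0,j^{-jk}]$ such that
\begin{equation}\label{e.moments}
X(\mathbf m)^kY(\mathbf m)^k=\EE\prod_{j\in E'}W_j^{m_j}(W'_j)^{m'_j}.
\end{equation}

\medskip

\noindent{\bf Step 2: The generating function of $P^k$.}
We have $\alpha_i=\beta_i=0$ for $i>J$, and $j\le n$ for $j\in E'$. Hence $P^k$
is a product of at most
$$
L:=k(2J+1)D
$$
factors $1+\ell(\mathbf m)$, each $\ell$ being a linear form with coefficients
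in $[0,1]$. Let
$$
\Phi(z_1,\dots,z_s):=\sum_{\mathbf m}P(\mathbf m)^k\,\mathbf z^{\mathbf m}
\qquad(|z_i|<1),
$$
and put $w_i:=(1-z_i)^{-1}$. Then $\Phi$ is obtained from $w_1\cdots w_s$ by
applying at most $L$ operators $1+\ell(z_1\partial_1,\dots,z_s\partial_s)$.
Note that $z_i\partial_iw_i=w_i^2-w_i$. Therefore such an operator maps a
polynomial of degree $d$ in $w_1,\dots,w_s$ to one of degree at most $d+1$, and
multiplies the sum of the absolute values of the coefficients by at most $1+2d$.
It follows that $\Phi$ is a polynomial in $w_1,\dots,w_s$, and that for
$0<\varepsilon\le 1$
\begin{equation}\label{e.Phi}
|\Phi(\mathbf z)|\le\varepsilon^{-(s+L)}(1+2s+2L)^L
\qquad\text{if } |1-z_i|\ge\varepsilon\ (\forall i).
\end{equation}

\medskip

\noindent{\bf Step 3: Continuation.}
By~(\ref{e.ratio}) and~(\ref{e.moments}),
$$
R^E_\kappa(t)=\EE\,\Phi\big((W_jt^j,W'_jt^j)_{j\in E'}\big)\qquad(|t|<1).
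$$
If $t\in\Omega_E$, $j\in E$ and $0\le u\le j^{-jk}$, then $1-ut^j\ne 0$. So the
right hand side is holomorphic on $\Omega_E$. By compactness,
$|1-ut^j|\ge\varepsilon$ for $t\in K$, where $\varepsilon\in(0,1]$ depends only
on $k$, $E$ and $K$. Now~(\ref{e.Phi}) gives
$|R^E_\kappa(t)|\le\exp(O(D\log 2D))$ on $K$, with an implied constant
independent of $\kappa$. This is at most $C\cdot 2^{D^2}$.
\end{proof}

%------------------------------------------------------------------------------
\section{Proof of Theorem~\ref{t.singular}}\label{s.singular}
%------------------------------------------------------------------------------

We shall use the fact that $\sum_\lambda u^{|\lambda|}$ converges for $0\le u<1$.

%------------------------------------------------------------------------------
\subsection{Analytic Continuation.}
%------------------------------------------------------------------------------

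Apply~(\ref{e.expansion}) with $E=[J]$, where $J\ge 6$. By
Observation~\ref{o.reduced} and Lemma~\ref{l.skew} with $\mu=\emptyset$, all but
finitely many $[J]$-reduced partitions satisfy
$$
f^\kappa\ge(J/2e)^{|\kappa|}.
$$
Since $D(\kappa)^2\le|\kappa|$, Lemma~\ref{l.key} shows that on a compact subset
of $\Omega$ the corresponding term of~(\ref{e.expansion}) is bounded by
$C\,(4e|t|/J)^{|\kappa|}$. Thus~(\ref{e.expansion}) converges locally uniformly
on the star-shaped domain $\Omega\cap\{|t|<J/4e\}$. Letting $J\to\infty$ proves
part (1).

%------------------------------------------------------------------------------
\subsection{The Singularities.}
%------------------------------------------------------------------------------

Fix $p\ge 2$ and a primitive $p$-th root of unity $\omega$. Choose an integer
$J\ge 128ep$ and let
$$
E:=[J]\setminus\{p\},\qquad I:=\{rp^k\omega\,|\,0\le r\le 1\}.
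$$
The {\it closed} segment $I$ is contained in $\Omega_E$. Indeed, let $t\in I$.
If $j<p$ then $t^j$ is not a positive real number, and if $j>p$ then
$|t^j|<j^{jk}$.

Define the {\it weight} of a partition by
$$
w(\kappa):=\big(p^{|\kappa|}/f^\kappa\big)^k.
$$
For $N,N'\ge 0$ let $\sigma(N,N')$ be the $E$-reduced partition with $D=p$,
$m_p=N$ and $m'_p=N'$. Its size is $p(p+N+N')$. Call $\sigma(N,0)$ and its
conjugate $\sigma(0,N)$ the {\it main} partitions. They are rectangles, and by
the hook formula
$$
f^{\sigma(N,0)}=n!\prod_{i=0}^{p-1}\frac{i!}{(n/p+i)!}\qquad(n=p(p+N)).
$$
Stirling's formula gives
\begin{equation}\label{e.main}
w(\sigma(N,0))=w(\sigma(0,N))\sim\gamma_p^k\,n^A\qquad(N\to\infty).
\end{equation}

\begin{lemma}\label{l.error}
For $0\le r<1$,
$$
\sum_\kappa 2^{D(\kappa)^2}w(\kappa)\,r^{|\kappa|}=O\big((1-r)^{-A}\big),
$$
where the sum runs over all $E$-reduced partitions which are not main.
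\end{lemma}

\begin{proof}
Divide the sum according to $D=D(\kappa)$.

\medskip

\noindent{\bf Case (a).} $D<p$. Then $\kappa$ is one of finitely many squares.

\medskip

\noindent{\bf Case (b).} $D=p$. Then $\kappa=\sigma(N,N')$ with $N,N'\ge 1$, and
its Frobenius coordinates are $a_i=N+p-i$ and $b_i=N'+p-i$. Fix $S=N+N'$.
By~(\ref{e.frobenius}), $1/f^{\sigma(S-N',N')}$ is proportional, as a function
of $0\le N'\le S$, to
$$
\psi(N'):=\prod_{i=0}^{p-1}(S-N'+i)!\,(N'+i)!.
$$
This function is log-convex and invariant under $N'\mapsto S-N'$. Hence, for
$1\le N'\le S-1$,
$$
\psi(N')\le\psi(1)=\frac{p!}{(S)_p}\,\psi(0).
$$
By~(\ref{e.main}), the total weight of these $S-1$ partitions is
$O(S^{A+1-pk})$. Since $pk\ge 2$, this is $O(S^{A-1})$. Therefore
$$
T(r):=\sum_{N,N'\ge 1}w(\sigma(N,N'))\,r^{|\sigma(N,N')|}
=O\big((1-r)^{-A}\big).
$$

\medskip

\noindent{\bf Case (c).} $D>p$. Then $\kappa$ is obtained from a unique
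$[J]$-reduced partition $\rho$, with the same Durfee square, by setting $m_p=N$
and $m'_p=N'$. This adds $N$ cells to each of the first $p$ rows and $N'$ cells
to each of the first $p$ columns. Since $D>p$, the diagram $\kappa$ contains
$$
\mu:=\sigma(N+1,N'+1),
$$
and
$$
d:=|\kappa|-|\mu|=|\rho|-p^2-2p\ge 1.
$$
Note that $d$ does not depend on $N$ or $N'$, and that
\begin{equation}\label{e.compare}
w(\kappa)=w(\mu)\,\big(p^d f^\mu/f^\kappa\big)^k.
\end{equation}

If $D\le J$ then $\rho$ is one of finitely many squares. Since
$f^\kappa\ge f^\mu$, summation over $N$, $N'$ and these $\rho$ gives $O(T(r))$.

Suppose that $D>J$. The cells of $\kappa/\mu$ in the first $p$ rows occupy at
most $\rho_1$ columns. The same is true of its other cells, because
$\kappa_{p+1}=\rho_{p+1}$. By symmetry, $\kappa/\mu$ meets at most $2\rho'_1$
rows. By Observation~\ref{o.reduced}(2), we may apply Lemma~\ref{l.skew} with
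$h=4|\rho|/J$. Also $|\rho|>J^2\ge 2(p^2+2p)$, so $d\ge|\rho|/2$. Thus
$$
f^\kappa/f^\mu\ge(J/8e)^d\ge(16p)^d.
$$
By~(\ref{e.compare}), $w(\kappa)\le 16^{-d}w(\mu)\le 4^{-|\rho|}w(\mu)$, and hence
$$
2^{D^2}w(\kappa)\,r^{|\kappa|}\le 2^{-|\rho|}\,w(\mu)\,r^{|\mu|}.
$$
Summation over $N$, $N'$ and $\rho$ again gives $O(T(r))$.
\end{proof}

Denote $R_N:=R^E_{\sigma(N,0)}$. By conjugation of partitions, also
$R_N=R^E_{\sigma(0,N)}$.

\begin{lemma}\label{l.limit}
As $N\to\infty$, the functions $R_N$ converge locally uniformly on $\Omega_E$ to
a holomorphic function $R_\infty$, and
$$
R_\infty(t)=Z_p(t/p^k)\qquad(t\in\Omega_E,\ |t|<p^k).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l.key} the sequence is locally bounded on $\Omega_E$. By Montel's
theorem and the identity theorem, it suffices to find the limit of each Taylor
coefficient at $0$. Such a coefficient is a finite sum of $k$-th powers of the
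ratios~(\ref{e.ratio}), with
$$
E'=[p-1],\qquad a_i=N+p-i,\qquad b_i=p-i,\qquad n=p(p+N).
$$
Fix $\mathbf m$ and let $N\to\infty$. Then $P(\mathbf m)\to 1$, while
$Y(\mathbf m)$ is constant. If some $m'_j$ is nonzero then
$\sum_i\alpha_i<M$, so $X(\mathbf m)\to 0$. Otherwise
$\nu:=(\alpha_1,\dots,\alpha_{p-1},0)$ is a partition of $M$, and
$X(\mathbf m)\to p^{-M}$. In this case Weyl's dimension formula gives
$$
Y(\mathbf m)=\prod_{1\le i<l\le p}\frac{l-i}{l-i+\nu_i-\nu_l}
=\frac{1}{\dim V_\nu}.
$$
Each partition with fewer than $p$ parts arises exactly once.
\end{proof}

We can now prove part (2). By~(\ref{e.main}) and Lemmas~\ref{l.key}
and~\ref{l.error}, the expansion~(\ref{e.expansion}) converges locally uniformly
on $\Omega_E\cap\{|t|<p^k\}$. This is a star-shaped subdomain of $\Omega$, so
the expansion represents $B$ there. Take $t=rp^k\omega$ with $0\le r<1$, and use
Lemma~\ref{l.key} with $K=I$. The sizes of the main partitions are divisible by
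$p$. Therefore
$$
B(t)=2\sum_{N\ge 0}w(\sigma(N,0))\,R_N(t)\,r^{p(p+N)}+O\big((1-r)^{-A}\big).
$$
By~(\ref{e.main}) and Lemma~\ref{l.limit}, with $n=p(p+N)$,
$$
w(\sigma(N,0))\,R_N(t)=\gamma_p^k\,n^A\,\big(R_\infty(t)+o(1)\big)
\qquad(N\to\infty),
$$
uniformly in $t\in I$. Since $R_\infty$ is continuous on $I$, the limit
$Z_p(\omega)$ exists and equals $R_\infty(p^k\omega)$. Part (2) now follows from
$$
\sum_{p\,|\,n}n^Ar^n\sim\frac{\Gamma(A+1)}{p\,(1-r)^{A+1}}\qquad(r\to 1^-).
$$

%------------------------------------------------------------------------------
\subsection{Non-vanishing.}
%------------------------------------------------------------------------------

For part (3) we follow an estimate of Guralnick, Larsen and Manack~\cite{GLM}.
Let $\nu$ have fewer than $p$ parts, and put $m_j:=\nu_j-\nu_{j+1}$ for
$1\le j<p$. By Weyl's formula and the inequality of means,
$$
\dim V_\nu=\prod_{1\le i<l\le p}\frac{(1+m_i)+\dots+(1+m_{l-1})}{l-i}
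\ge\prod_{j=1}^{p-1}(1+m_j)^{v_j},
$$
where
$$
v_j:=\sum_{1\le i\le j<l\le p}\frac{1}{l-i}.
$$
In this sum each of the differences $1,\dots,p-1$ occurs at least once, and a
difference $d\le\min(j,p-j)$ occurs $d$ times. Hence $v_j\ge\log p$ and
$v_j\ge\min(j,p-j)$. Averaging these two bounds gives
$$
\sum_j 2^{-v_j}=O\big(2^{-(\log p)/2}\big).
$$
The Riemann zeta function satisfies $\zeta(v)\le 1+3\cdot 2^{-v}$ for $v\ge 2$.
Thus, for $p\ge 8$,
$$
|Z_p(\omega)-1|\le\sum_{\nu\ne\emptyset}\frac{1}{\dim V_\nu}
\le\prod_{j=1}^{p-1}\zeta(v_j)-1\le\exp\Big(3\sum_j2^{-v_j}\Big)-1,
$$
which tends to $0$. Theorem~\ref{t.singular} is proved.
\qed

%------------------------------------------------------------------------------
\section{Differential Equations}\label{s.ode}
%------------------------------------------------------------------------------

%------------------------------------------------------------------------------
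\subsection{A Criterion.}
%------------------------------------------------------------------------------

For an integer $q\ge 1$ let
$$
\RR_q:=\Big\{\sum_n u_nx^n\in\CC[[x]]\ \Big|\ 
\sum_n\frac{u_n}{n!^q}\,t^n\text{ is entire}\Big\}.
$$
This is a ring which contains all convergent series. It is closed under
differentiation, and under division by $x$ of series without constant term.

\begin{defn}
A point $t_0\ne 0$ is a {\em blow-up point} of a convergent power series if the
series continues analytically along the half-open segment $[0,t_0)$ and is
unbounded on it.
\end{defn}

\begin{proposition}\label{p.criterion}
Suppose that the convergent series $\sum_n u_nt^n$ has infinitely many blow-up
points. Then, for every integer $q\ge 1$, the series $\sum_n n!^qu_nx^n$ is
differentially transcendental over $\RR_q$.
\end{proposition}

The underlying principle, that a formal solution of a differential equation has
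only finitely many singular directions, is well known from the work of
\'Ecalle~\cite{Ec} and Braaksma~\cite{Br}. For the technique of convolution
equations see also~\cite{Co, Sa}, and for related recent work in enumeration
see~\cite{PA}. Since our coefficients may diverge, a complete proof is included.

The {\it Borel transform} of $y=\sum_{n\ge 0}y_nz^{n+1}$ is
$\hat y(\xi):=\sum_{n\ge 0}y_n\xi^n/n!$. It turns the derivation
$\delta:=z^2\,d/dz$ into multiplication by $\xi$, and the product into the
convolution
$$
(\varphi*\psi)(\xi):=\int_0^\xi\varphi(\eta)\psi(\xi-\eta)\,d\eta.
$$
Elements of $z\RR_1$ have entire Borel transforms.

\begin{lemma}\label{l.borel}
If $y\in z\CC[[z]]$ is differentially algebraic over $\RR_1$ and $\hat y$ is
convergent, then $\hat y$ has only finitely many blow-up points.
\end{lemma}

\begin{proof}
For a polynomial $P\in\RR_1[Y_0,\dots,Y_m]$ write
$P[y]:=P(y,\delta y,\dots,\delta^my)$. After clearing powers of $z$, the
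hypothesis gives a nonzero $P$ with $P[y]=0$. Choose one of least total degree,
and let $P_i:=\partial P/\partial Y_i$. By minimality, the series $P_i[y]$ are
not all zero. Let $v$ be the least of their orders at $z=0$, let $c_i$ be the
coefficient of $z^v$ in $P_i[y]$, and put
$$
\Lambda(\xi):=\sum_{i=0}^m c_i\xi^i.
$$
This polynomial is nonzero. We show that it vanishes at every blow-up point.

Write $y=\bar y+z^vu$, where $\bar y$ is a polynomial of degree at most $v$ and
$u\in z\CC[[z]]$. Then $\delta^i(z^vu)=z^v(\delta+vz)^iu$, and therefore
$$
P_i[\bar y]\equiv P_i[y]\equiv c_iz^v\pmod{z^{v+1}}.
$$
Moreover, $(\delta+vz)^iu-\delta^iu$ is a combination of the $\delta^lu$ with
coefficients in $z\CC[z]$. Expand $P[y]=0$ around $\bar y$ by Taylor's formula
and divide by $z^{2v}$. The result has the form
\begin{equation}\label{e.prepared}
\Lambda(\delta)u=h+\sum_{i=0}^m h_i\,\delta^iu+Q[u].
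\end{equation}
Here $h_i\in z\RR_1$, and $Q$ is a polynomial over $\RR_1$ all of whose monomials
have degree at least two. The term $h=-z^{-2v}P[\bar y]$ lies in $z\CC[[z]]$,
since all the other terms do; hence $h\in z\RR_1$.

Let $\varphi:=\hat u$, which is the $v$-th derivative of $\hat y$. Split each
coefficient of $Q$ into a constant and an element of $z\RR_1$, and apply the
Borel transform to~(\ref{e.prepared}). We find that
$\Lambda\varphi-\hat h$ is a finite linear combination of convolution products.
Each product has at least two factors, and each factor is either entire or of
the form $\xi^i\varphi$.

Suppose that $\hat y$ continues analytically along $[0,\xi_0)$ and that
$\Lambda(\xi_0)\ne 0$. The convolution identity persists along this segment. Put
$g(s):=1+|\varphi(s\xi_0)|$ for $0\le s<1$. Then, for some constants $C$ and $L$,
$$
|\Lambda(s\xi_0)\,\varphi(s\xi_0)|\le C\Big(1+\sum_{l=2}^L g^{*l}(s)\Big),
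$$
where $g^{*l}(s)$ is the integral of $g(s_1)\cdots g(s_l)$ over the simplex
$s_1+\dots+s_l=s$. At every point of this simplex, all coordinates except a
largest one are at most $1/2$. With $K:=\max_{[0,1/2]}g$, this gives
$$
g^{*l}(s)\le l\,K^{l-1}\int_0^s g.
$$
Now $|\Lambda(s\xi_0)|$ is bounded away from zero for $s$ near $1$, and $g$ is
bounded away from $s=1$. Hence, for some constant $C'$,
$$
g(s)\le C'\Big(1+\int_0^s g\Big)\qquad(0\le s<1).
$$
By Gronwall's inequality $g$ is bounded. Integrating $v$ times shows that
$\hat y$ is bounded on $[0,\xi_0)$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{p.criterion}.}
Let $H(t):=\sum_nu_nt^n$ and $F(x):=\sum_nn!^qu_nx^n$, and suppose that $F$ is
differentially algebraic over $\RR_q$. Since $n!^q\le(qn)!$, the substitution
$x=z^q$ maps $\RR_q$ into $\RR_1$. So $y(z):=zF(z^q)$ is differentially algebraic
over $\RR_1$. Its Borel transform is $\hat y(\xi)=H^*((\xi/q)^q)$, where
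$$
H^*(t):=\sum_n\epsilon_nu_nt^n,\qquad
\epsilon_n:=\frac{q^{qn}\,n!^q}{(qn)!}=\prod_{i=1}^{q-1}\frac{n!}{(i/q)_n}.
$$
For $0<c<1$, the numbers $(c)_n/n!$ and $n!/(c+1)_n$ are the moments of the beta
distributions with parameters $(c,1-c)$ and $(1,c)$, respectively. Also
$$
\frac{n!}{(c)_n}=\Big(1+\frac nc\Big)\frac{n!}{(c+1)_n}.
$$
Hence there are random variables $U,V$ with values in $[0,1]$, and a polynomial
$\Pi$, such that $\epsilon_n=\Pi(n)\,\EE\,U^n$ and $1/\epsilon_n=\EE\,V^n$.
Near $0$ we thus have
$$
H^*(t)=\Pi\Big(t\frac{d}{dt}\Big)\,\EE\,H(Ut),\qquad H(t)=\EE\,H^*(Vt).
$$
Let $t_0$ be a blow-up point of $H$. By the first identity $H^*$ continues along
$[0,t_0)$, and by the second it is unbounded there. So any $\xi_0$ with
$(\xi_0/q)^q=t_0$ is a blow-up point of $\hat y$. There are infinitely many such
points, contradicting Lemma~\ref{l.borel}.
\qed

%------------------------------------------------------------------------------
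\subsection{Proof of Theorem~\ref{t.independence}}
%------------------------------------------------------------------------------

For a finitely generated group $G$ let
$$
F_G(x):=\sum_{n\ge 0}\frac{\#\Hom(G,S_n)}{n!}\,x^n.
$$
There are $(n-1)!\,s_n(G)$ transitive actions of $G$ on $[n]$. By the exponential
formula,
\begin{equation}\label{e.log}
\Sigma_G=xF_G'/F_G.
\end{equation}
The following classical formula is due to Frobenius and Schur~\cite{FS}; see
also~\cite[Ch.~7, Ex.~68--69]{EC2} and~\cite[\S 3]{LiS}. In the non-orientable
case it comes from the fact that the sum of all irreducible characters of $S_n$
counts square roots.

\begin{theorem}\label{t.FS}
If $G$ is the fundamental group of a closed connected surface of Euler
characteristic $-k$, orientable or not, then
$$
\#\Hom(G,S_n)=n!^{\,k+1}\sum_{\lambda\vdash n}(f^\lambda)^{-k}.
$$
\end{theorem}

In particular, since $n$ has at most $2^n$ partitions,
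\begin{equation}\label{e.upper}
c_n(G_k)\le s_n(G_k)\le n\,2^n\,n!^k\qquad(k\ge 1).
\end{equation}

\medskip

\noindent{\bf Part 1: Subgroups.}
By Theorem~\ref{t.singular}, the point $p^ke^{2\pi i/p}$ is a blow-up point of
$B$ for every sufficiently large $p$. By Theorem~\ref{t.FS} and
Proposition~\ref{p.criterion} with $q=k$, the series $F_{G_k}$ is differentially
transcendental over $\RR_k$.

Let $\mathcal K_k$ be the field of fractions of $\RR_k$. If $\Sigma_k$ were
differentially algebraic over $\RR_k$, then the field
$\mathcal K_k(\Sigma_k,\Sigma_k',\dots)$ would have finite transcendence degree
over $\mathcal K_k$. By~(\ref{e.log}), adjoining the single element $F_{G_k}$
gives a field which contains all derivatives of $F_{G_k}$. These derivatives
would be algebraically dependent, a contradiction.

Thus $\Sigma_k,\Sigma_k',\dots$ are algebraically independent over
$\mathcal K_k$. This field contains the convergent Laurent series and,
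by~(\ref{e.upper}), the series $\Sigma_1,\dots,\Sigma_{k-1}$ with all their
derivatives. Induction on $k$ proves Theorem~\ref{t.independence}(1).

\medskip

\noindent{\bf Part 2: Conjugacy classes.}
Let $N(H)$ denote the normalizer of a subgroup $H$ of $G_k$. Summing over the
subgroups of index $n$,
$$
n\,c_n(G_k)=\sum_H\,[N(H):H].
$$
If $N(H)\ne H$ then $H$ is normal, of prime index $l$, in some subgroup of index
$m=n/l\le n/2$. The latter is a surface group with $km+2$ generators, so it has
at most $l^{km+2}\le n^2\,2^{kn}$ normal subgroups of index $l$. Therefore
$$
0\le n\,c_n(G_k)-s_n(G_k)\le n^4\,2^{kn}\max_{m\le n/2}s_m(G_k)\qquad(n\ge 2).
$$
By~(\ref{e.upper}), it follows that $xC_k'-\Sigma_k\in\RR_k$. Hence $C_k$, like
$\Sigma_k$, is differentially transcendental over $\RR_k$. Since
$C_1,\dots,C_{k-1}\in\RR_k$, the same induction proves
Theorem~\ref{t.independence}(2).
\qed

%------------------------------------------------------------------------------
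\subsection{Proof of Theorem~\ref{t.dichotomy}}
%------------------------------------------------------------------------------

Closed surfaces of negative Euler characteristic are covered by
Theorem~\ref{t.independence}. The other cases are classical.

If the boundary is nonempty then $G$ is free, say of rank $d$, and
$F_G=\sum_nn!^{d-1}x^n$ satisfies a linear differential equation.
By~(\ref{e.log}), $\Sigma_G$ is differentially algebraic. For the sphere and the
projective plane, $\Sigma_G$ is a polynomial. For the torus and the Klein bottle,
Theorem~\ref{t.FS} gives $F_G=\prod_{n\ge 1}(1-x^n)^{-1}$. Then
$1-24\,\Sigma_G$ is the Eisenstein series $E_2$, which is differentially
algebraic by Ramanujan's equations~\cite{Ra}.
\qed

%------------------------------------------------------------------------------
\section{Remarks and Questions}
%------------------------------------------------------------------------------

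%------------------------------------------------------------------------------
\subsection{Moduli of Vector Bundles.}
%------------------------------------------------------------------------------

Let $k=2g-2$ with $g\ge 2$, and let $\omega=e^{2\pi id/p}$ with $d$ prime to $p$.
Consider the moduli space of stable bundles of rank $p$, with fixed determinant
of degree $d$, on a curve of genus $g$. By Witten's formula~\cite{W, JK}, its
symplectic volume is an explicit nonzero multiple of $Z_p(\omega)$. So
Theorem~\ref{t.singular}(2) recovers these volumes, in every rank, from the
numbers of finite coverings of the curve.

In particular, for even $k$ the limit in Theorem~\ref{t.singular}(2) never
vanishes. The endpoint of every removed ray is then a singular point, and
$\Omega$ is the largest star-shaped domain about $0$ to which $B$ extends.

%------------------------------------------------------------------------------
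\subsection{Other Groups.}
%------------------------------------------------------------------------------

Taking a free product with a free group of rank $d$ multiplies the number of
homomorphisms to $S_n$ by $n!^d$. Proposition~\ref{p.criterion} with $q=k+d$,
together with~(\ref{e.log}), gives the following.

\begin{corollary}
The free product of $G_k$ $(k\ge 1)$ with any free group of finite rank has a
differentially transcendental subgroup growth series.
\end{corollary}

A non-cocompact lattice in ${\rm PSL}_2(\mathbb R)$ is a free product of cyclic
groups, so its subgroup growth series is differentially algebraic. Torsion-free
cocompact lattices are covered by Theorem~\ref{t.dichotomy}. In the presence of
torsion the counting formula involves character values other than degrees, and
Lemma~\ref{l.key} does not apply.

\begin{question}
Is the subgroup growth series of every cocompact lattice in
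${\rm PSL}_2(\mathbb R)$ differentially transcendental?
\end{question}

\begin{question}
Is the convergent series $B$ itself differentially transcendental?
\end{question}

\end{document}
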